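# A short proof of the duality theorems for optimal investment with random endowments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the two theorems of Hugonnier and Kramkov on utility maximization with unbounded random endowments in an incomplete semimartingale market. The dual minimizer is obtained as the marginal utility of the limit of a primal maximizing sequence. One pointwise inequality and Fatou's lemma show together that it is feasible, that it is optimal and that there is no duality gap. The duality theory without endowments is not assumed, and no minimax theorem, infinite-dimensional separation or uniform integrability argument is used. The one substantial input is the classical superreplication theorem, which only the second theorem needs.

*Key words and phrases.* Utility maximization, random endowment, convex duality, incomplete markets.

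## 1. Introduction

The dual approach to optimal investment in incomplete markets was developed for Itô processes by, among others, Karatzas, Lehoczky, Shreve and Xu (1991), and for general semimartingales by Kramkov and Schachermayer (1999, 2003). Cvitanić, Schachermayer and Wang (2001) added a bounded random endowment, using finitely additive measures as dual variables. Hugonnier and Kramkov (2004) then made the quantities of the claims held by the investor arguments of the value function. This allowed them to treat unbounded claims with a dual problem posed on supermartingales.

Their proof is a reduction to the abstract theorems of Kramkov and Schachermayer, which rest in turn on the minimax theorem and on uniform integrability estimates. The reduction requires a polarity relation between two families of sets of random variables. This relation is derived from a density theorem for martingale measures of Delbaen and Schachermayer (1997), a description of the arbitrage-free prices of the claims and, indirectly, the bipolar theorem of Brannath and Schachermayer (1999). The later extensions by Siorpaes (2015) and Mostovyi (2017) also reduce the problem to an abstract duality theorem. Rásonyi (2018) gives a direct existence proof for utilities on the whole real line, but does not treat the dual problem.

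Here we prove the theorems of Hugonnier and Kramkov with neither the reduction nor the abstract theorems. We let the investor buy any initial position at given prices and maximize expected utility minus cost. This problem need not have a solution. However, if a position is within $1/n^2$ of the supremum, then moving a fraction $1/n$ of it to any competitor yields the first-order condition up to an error $1/n$. In the form we give it, the condition has an integrand bounded from below, so it passes to the limit by Fatou's lemma. Since the competitors form a cone, the limiting inequality splits into dual feasibility and dual optimality. This is Proposition 1, whose proof is the main contribution of the paper.

Several ideas behind it are known. Reading a dual variable from the first-order condition at an existing optimizer is classical; see Becherer (2001) for the logarithm. Approximate first-order conditions at almost optimal points are in the spirit of Ekeland (1974), and limits of extremizing sequences serve as generalized optimizers in entropy problems; see Csiszár and Matúš (2012). The four auxiliary lemmas are known in substance. We prove each of them and give its source.

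## 2. Main results

We work in the setting of Hugonnier and Kramkov (2004). Let $0<T<\infty$ and let $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},\mathbb P)$ satisfy the usual conditions, with $\mathcal F_0$ trivial. The interest rate is zero and the stock prices form a $d$-dimensional semimartingale $S$. Let $\mathcal M$ be the set of probability measures equivalent to $\mathbb P$ under which $S$ is a local martingale. We assume that

$$\mathcal M\ne\varnothing. \tag{1}$$

A *wealth process* has the form $X=x+H\cdot S$, with $x\in\mathbf R$ and $H$ predictable and $S$-integrable. The nonnegative wealth processes starting from $x$ form the set $\mathcal X(x)$. They are supermartingales under each $\mathbb Q\in\mathcal M$ [Ansel and Stricker (1994)]. An element $X$ of a set of processes is *undominated* in this set if every element $X'$ with $X'_T\ge X_T$ has $X'_T=X_T$. The undominated elements of the sets $\mathcal X(x)$ are called *maximal*. A wealth process is *acceptable* if it is a nonnegative wealth process minus a maximal one.

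The utility function $U:(0,\infty)\to\mathbf R$ is strictly increasing, strictly concave and continuously differentiable, with

$$U'(0)=\infty,\qquad U'(\infty)=0. \tag{2}$$

Its conjugate $V(y)\triangleq\sup_{x>0}\{U(x)-xy\}$ is strictly convex. Values of $U$, $U'$ and $V$ at $0$ and $\infty$ are defined as limits. For $x,y\ge0$ we have

$$U(x)\le V(y)+xy,\quad\text{with equality if }x>0\text{ and }y=U'(x). \tag{3}$$

An expectation is set to $-\infty$ if the negative part of the integrand is not integrable.

Let $f=(f_1,\dots,f_N)$ be the $\mathcal F_T$-measurable payoffs of the nontraded claims. Throughout, $z=(x,q)\in\mathbf R\times\mathbf R^N$ is a position consisting of cash $x$ and quantities $q$ of the claims, and $w=(y,r)$ is a dual vector. Thus $\langle z,w\rangle=xy+\langle q,r\rangle$. Put

$$\mathcal X(z)\triangleq\{X\text{ acceptable}: X_0=x,\ X_T+\langle q,f\rangle\ge0\},\qquad \mathcal K\triangleq\operatorname{int}\{z:\mathcal X(z)\ne\varnothing\}.$$

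The only hypothesis on the claims is

$$(x,0)\in\mathcal K,\qquad x>0. \tag{4}$$

The primal problem is

$$u(z)\triangleq\sup_{X\in\mathcal X(z)}\mathbb E[U(X_T+\langle q,f\rangle)],\qquad z\in\mathcal K. \tag{5}$$

To state the dual problem, let

$$\mathcal K^*\triangleq\{w:\langle z,w\rangle\ge0\text{ for all }z\in\mathcal K\},\qquad\mathcal L\triangleq\operatorname{ri}\mathcal K^*,$$

where ri denotes the relative interior. Let $\mathcal Y(y)$ consist of the nonnegative càdlàg processes $Y$ such that $Y_0=y$ and $XY$ is a supermartingale for each $X\in\mathcal X(1)$. For $w\in\mathcal L$, let $\mathcal Y(w)$ consist of those $Y\in\mathcal Y(y)$ for which

$$\mathbb E[Y_T(X_T+\langle q,f\rangle)]\le\langle z,w\rangle,\qquad z\in\mathcal K,\ X\in\mathcal X(z).$$

The dual problem is

$$v(w)\triangleq\inf_{Y\in\mathcal Y(w)}\mathbb E[V(Y_T)],\qquad w\in\mathcal L. \tag{6}$$

We shall prove the following two results, which are Theorems 1 and 2 of Hugonnier and Kramkov (2004).

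**Theorem 1.** *Suppose that* (1), (2) *and* (4) *hold and that $u(z)<\infty$ for some $z\in\mathcal K$.*

(i) *The function $u$ is finite on $\mathcal K$. For each $w\in\mathcal L$ there is $c>0$ such that $v(cw)$ is finite. Moreover,*

$$u(z)=\inf_{w\in\mathcal L}\{v(w)+\langle z,w\rangle\},\qquad z\in\mathcal K, \tag{7}$$

$$v(w)=\sup_{z\in\mathcal K}\{u(z)-\langle z,w\rangle\},\qquad w\in\mathcal L. \tag{8}$$

(ii) *If $w\in\mathcal L$ and $v(w)<\infty$, then* (6) *has a solution $\widehat Y(w)$, and its terminal value is unique.*

**Theorem 2.** *Suppose that* (1), (2) *and* (4) *hold and that $v(w)<\infty$ for all $w\in\mathcal L$. Then the conclusions of Theorem 1 hold, and for every $z\in\mathcal K$:*

(i) *The subdifferential $\partial u(z)$ of the concave function $u$ is contained in $\mathcal L$.*

(ii) *Problem* (5) *has a unique solution $\widehat X(z)$. For each $w\in\partial u(z)$,*

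$$\widehat Y_T(w)=U'(\widehat X_T(z)+\langle q,f\rangle), \tag{9}$$

$$\mathbb E[\widehat Y_T(w)(\widehat X_T(z)+\langle q,f\rangle)]=\langle z,w\rangle. \tag{10}$$

**Remark 1.** We have spelled out two conventions that are tacit in the original paper: $\mathcal F_0$ is trivial, and dual uniqueness refers to the terminal value. Neither can be dropped.

Indeed, let $S$ be constant, let $f$ be uniform on $(0,1)$ and revealed only at $T$, and let $U(x)=2\sqrt x$, so that $V(y)=1/y$. Then $\mathcal K=\{x>0,\ x+q>0\}$ and $w=(3,2/3)\in\mathcal L$. Each $Y\in\mathcal Y(w)$ satisfies $\mathbb E[fY_T]\le2/3$ and $1/Y_T+fY_T\ge2\sqrt f$. Hence $\mathbb E[V(Y_T)]\ge2/3$, with equality exactly when $Y_T=f^{-1/2}$. Any continuous nonincreasing function on $[0,T)$ that starts at $3$ and stays above $2$, completed by this terminal value, is a dual solution. If instead $f$ is known at time $0$, then $u$ is unchanged but $Y_T\le3$. The value $2/3$ is then not attained, and Theorem 1 fails.

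## 3. Proofs of the main theorems

Besides textbook facts on supermartingales, stochastic integrals and convexity in $\mathbf R^{N+1}$, we use two published results. Neither involves a utility function or an endowment, and Theorem 1 uses only the first.

**(A)** *For any sequence $(\xi_n)$ of nonnegative random variables, there are $\xi'_n\in\operatorname{conv}(\xi_n,\xi_{n+1},\dots)$ converging almost surely to a random variable with values in $[0,\infty]$.* See Delbaen and Schachermayer (1994), Lemma A1.1.

**(B)** *Assume* (1). *If $\xi\ge0$ is $\mathcal F_T$-measurable and $\mathbb E_{\mathbb Q}[\xi]\le x$ for all $\mathbb Q\in\mathcal M$, then $\xi\le X_T$ for some $X\in\mathcal X(x)$.* This is the superreplication theorem; see Föllmer and Kabanov (1998) and Delbaen and Schachermayer (1998), Theorem 5.12.

Conditions (1), (2) and (4) are in force throughout this section. Write $e\triangleq(1,0)\in\mathcal K$ and, for arbitrary $z,w\in\mathbf R^{N+1}$, define

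$$\begin{aligned}
\mathcal C(z)&\triangleq\{X_T+\langle q,f\rangle:X\in\mathcal X(z)\},\\
\mathcal D(w)&\triangleq\{h\in\mathbf L^0_+(\mathcal F_T):\mathbb E[gh]\le\langle z',w\rangle\text{ for all }z'\in\mathcal K,\ g\in\mathcal C(z')\},\\
u^*(w)&\triangleq\sup_{z'\in\mathcal K}\{u(z')-\langle z',w\rangle\}.
\end{aligned}$$

Note that $\mathcal D(w)\ne\varnothing$ implies $w\in\mathcal K^*$, and that $w\in\partial u(z)$ means $u^*(w)=u(z)-\langle z,w\rangle$. Both theorems will be deduced from the next statement.

**Proposition 1.** *Let $w\in\mathbf R^{N+1}$ and $u^*(w)<\infty$. There are $z_n\in\mathcal K$ and $g_n\in\mathcal C(z_n)$ such that*

$$\mathbb E[U(g_n)]\ge u^*(w)+\langle z_n,w\rangle-1/n^2 \tag{11}$$

*and $g_n$ converges almost surely to some $\widehat g$ with values in $[0,\infty]$. For any such sequence, $\widehat h\triangleq U'(\widehat g)$ belongs to $\mathcal D(w)$ and $\mathbb E[V(\widehat h)]=u^*(w)$.*

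The proof requires only that positions can be added and scaled. This comes from the following facts, known from Delbaen and Schachermayer (1997), which we derive from the definitions.

**Lemma 1.** (i) *An acceptable process with nonnegative terminal value is nonnegative.*

(ii) *The acceptable processes form a convex cone containing all nonnegative wealth processes.*

(iii) *If $X$ is undominated in $\mathcal X(z)$, then $-X$ is acceptable.*

*Proof.* In (i) and (iii), write $X=X'-M$ with $X'\ge0$ and $M$ maximal.

(i) Fix $t$ and let $A=\{X_t<0\}$. The wealth process $M_s+1_A(X_s-X_{s\wedge t})$ equals $X'_s-X_t$ on $A$ for $s\ge t$, and equals $M_s$ otherwise. It therefore belongs to $\mathcal X(M_0)$. Its terminal value is at least $M_T$, and is strictly larger on $A$. Hence $\mathbb P[A]=0$.

(ii) By (1), $\mathcal X(0)=\{0\}$, so the zero process is maximal. Positive multiples of maximal processes are maximal, and it remains to consider sums. Let $M,M'$ be maximal and let $X\in\mathcal X(M_0+M'_0)$ satisfy $X_T\ge M_T+M'_T$. By (i), $X-M\ge0$. By (i) again, $(X-M)-M'\ge0$. The latter process starts from $0$ and so vanishes.

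(iii) If $X'$ were not maximal, replacing it by a dominating process would improve $X$ within $\mathcal X(z)$. So $X'$ is maximal and $-X=M-X'$ is acceptable. □

By part (ii), $\mathcal X(1)\subset\mathcal X(e)$ and

$$1\in\mathcal C(e),\qquad\lambda\mathcal C(z)+\mu\mathcal C(z')\subset\mathcal C(\lambda z+\mu z'),\quad\lambda,\mu>0. \tag{12}$$

Thus $\mathcal K$ is an open convex cone whose closure contains every $z$ with $\mathcal X(z)\neq\varnothing$. If $z\in\mathcal K$, then $z-\delta e\in\mathcal K$ for some $\delta>0$, so $u(z)\ge U(\delta)>-\infty$. It also follows from (12) that $u$ is concave. Finally, any $h\in\mathcal D(w)$ is integrable and $V(h)\ge U(1)-h$. We may therefore take expectations in (3) to get weak duality:

$$u^*(w)\le\mathbb E[V(h)],\qquad h\in\mathcal D(w). \tag{13}$$

*Proof of Proposition 1.* A sequence satisfying (11) exists by the definition of $u^*$. By (12) and concavity, (11) survives when $(z_n,g_n)$ is replaced by a convex combination of the pairs $(z_k,g_k)$, $k\ge n$. So (A) gives the first assertion.

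Take any sequence as in the statement, and note that each $U(g_n)$ is integrable. Fix $z\in\mathcal K$ and $g\in\mathcal C(z)$, with $g$ bounded below by a positive constant. For $n\ge2$ put

$$t=1/n,\qquad a_n=(1-t)g_n+tg,\qquad h_n=U'(a_n).$$

Whatever $g$ is, $h_n\to\widehat h$ almost surely in $[0,\infty]$. Using (3) twice, we obtain the key inequality

$$U(a_n)=V(h_n)+a_nh_n\ \ge\ (1-t)\,U(g_n)+t\,\bigl(V(h_n)+gh_n\bigr). \tag{14}$$

The variables $V(h_n)+gh_n$ are at least $U(g)$, so they have a common constant lower bound. By (12) and the definition of $u^*$,

$$\mathbb E[U(a_n)]\le u^*(w)+(1-t)\langle z_n,w\rangle+t\langle z,w\rangle.$$

Take expectations in (14), insert this bound and (11), and divide by $t$. The terms containing $z_n$ cancel, leaving

$$\mathbb E[V(h_n)+gh_n]\le u^*(w)+\langle z,w\rangle+1/n. \tag{15}$$

First choose $z=2e$ and $g=2$. Since $V(h_n)+2h_n\ge U(1)+h_n$, Fatou's lemma shows that $\widehat h$ is integrable. In particular, $\widehat h$ is finite and $\mathbb E[V(\widehat h)]>-\infty$. For general $g$ as above, Fatou's lemma in (15) now gives

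$$\mathbb E[V(\widehat h)]+\mathbb E[g\widehat h]\le u^*(w)+\langle z,w\rangle.$$

Finally, let $z\in\mathcal K$ and $g\in\mathcal C(z)$ be arbitrary. Apply the last inequality to $\lambda g+\delta\in\mathcal C(\lambda z+\delta e)$ and let $\delta\downarrow0$:

$$\mathbb E[V(\widehat h)]+\lambda\,\mathbb E[g\widehat h]\le u^*(w)+\lambda\langle z,w\rangle,\qquad\lambda>0.$$

Letting $\lambda\to\infty$ shows that $\widehat h\in\mathcal D(w)$. Letting $\lambda\to0$ shows that $\mathbb E[V(\widehat h)]\le u^*(w)$, and (13) gives equality. □

To obtain Theorem 1 we must turn $\widehat h$ into a process. This could be quoted from Proposition 3.1 of Kramkov and Schachermayer (1999), whose proof uses the bipolar theorem. We use instead a direct construction, of the kind found in Rokhlin (2010) and Imkeller and Perkowski (2015).

**Lemma 2.** *For $w\in\mathcal L$, we have $\mathcal D(w)=\{Y_T:Y\in\mathcal Y(w)\}$.*

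*Proof.* By the definition of $\mathcal Y(w)$, it suffices to find, for a given $h\in\mathcal D(w)$, some $Y\in\mathcal Y(y)$ with $Y_T=h$. Let $\mathcal A_t$ be the set of processes in $\mathcal X(1)$ that equal $1$ on $[0,t]$, and put

$$R_t\triangleq\operatorname*{ess\,sup}_{X\in\mathcal A_t}\mathbb E[hX_T\mid\mathcal F_t].$$

Then $R_T=h$, and $R_0\le y$ because $\mathcal X(1)\subset\mathcal X(e)$. If $X,X'\in\mathcal A_t$ and $A\in\mathcal F_t$, then $1_AX+1_{A^c}X'\in\mathcal A_t$. The family above is thus directed upward, and $\mathbb E[hX^n_T\mid\mathcal F_t]\uparrow R_t$ for some sequence $X^n\in\mathcal A_t$.

Let $s<t$ and let $X$ be a wealth process bounded below by a positive constant. The process equal to $1$ on $[0,s]$, to $X/X_s$ on $[s,t]$ and to $X^nX_t/X_s$ on $[t,T]$ belongs to $\mathcal A_s$. Hence $\mathbb E[X_thX^n_T\mid\mathcal F_s]\le X_sR_s$, and monotone convergence yields

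$$\mathbb E[X_tR_t\mid\mathcal F_s]\le X_sR_s.$$

In particular, $R$ is a supermartingale. Applying the inequality to $X+\delta$ and letting $\delta\downarrow0$, we see that $XR$ is a supermartingale for every $X\in\mathcal X(1)$.

Let $\bar R_t$ be the right limit of $R$ along the rationals for $t<T$, and let $\bar R_T=h$. By the regularization theorem for supermartingales [Karatzas and Shreve (1991), Proposition 1.3.14], applied to $R$ and to each $XR$, we have $\bar R\in\mathcal Y(\bar R_0)$ and $\bar R_0\le y$. If $Z$ is the density process of some $\mathbb Q\in\mathcal M$, then $Z1_{[0,T)}\in\mathcal Y(1)$. So $Y=\bar R+(y-\bar R_0)Z1_{[0,T)}$ is the required process. □

*Proof of Theorem 1.* By Lemma 2, $v(w)=\inf_{h\in\mathcal D(w)}\mathbb E[V(h)]$. Inequality (13) and Proposition 1 then show that $v=u^*$ on $\mathcal L$, which is (8), and that the infimum is attained when it is finite. The minimizer is unique because $\mathcal D(w)$ is convex and $V$ is strictly convex. This proves (ii).

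The concave function $u>-\infty$ is finite at one point of the open convex set $\mathcal K$, hence on all of $\mathcal K$. Given $z\in\mathcal K$, we may therefore choose $w_0\in\partial u(z)$. By Proposition 1, $w_0\in\mathcal K^*$. By the definition of $\mathcal K^*$,

$$u^*(w_0+w')\le u^*(w_0)=u(z)-\langle z,w_0\rangle,\qquad w'\in\mathcal K^*. \tag{16}$$

Let $w\in\mathcal L$. As $w$ is relatively interior to the cone $\mathcal K^*$, we have $cw-w_0\in\mathcal K^*$ for large $c$, and then $v(cw)$ is finite by (16). For the same reason, $w_\varepsilon=w_0+\varepsilon w\in\mathcal L$ for all $\varepsilon>0$, and (16) gives

$$v(w_\varepsilon)+\langle z,w_\varepsilon\rangle\le u(z)+\varepsilon\langle z,w\rangle.$$

So the infimum in (7) is at most $u(z)$. The opposite inequality follows from (8). □

Theorem 2 calls for two further lemmas. The first transfers (B) to acceptable processes by adding a maximal process, as in Hugonnier and Kramkov (2004), Lemmas 5 and 6.

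**Lemma 3.** *Let $x_n\to x$, and let $g_n\in\mathcal C(x_n,q)$ converge almost surely to $g$ with values in $[0,\infty]$. Then $g\le g'$ for some $g'\in\mathcal C(x,q)$.*

*Proof.* Fatou's lemma under each $\mathbb Q\in\mathcal M$, together with (B), gives the following:

$$\text{if }X^n\in\mathcal X(b_n),\ b_n\to b\text{ and }X^n_T\to\xi\text{ a.s., then }\xi\le X_T\text{ for some }X\in\mathcal X(b). \tag{17}$$

Since $\mathcal K$ is an open cone containing $e$, it contains $(x',-q)$ for large $x'$. So $\langle q,f\rangle$ is dominated at time $T$ by an acceptable process, and hence by a process in some $\mathcal X(b)$. Minimize $\mathbb E[\exp(-M_T)]$ over the convex set of $M\in\mathcal X(b)$ with $M_T\ge\langle q,f\rangle$. A minimizer $M$ exists by (A), (17) and bounded convergence, and it is necessarily maximal.

Write $g_n=X^n_T+\langle q,f\rangle$ with $X^n\in\mathcal X(x_n,q)$. The process $X^n+M$ is acceptable and ends above $g_n\ge0$, so it belongs to $\mathcal X(x_n+b)$ by Lemma 1. By (17), some $X\in\mathcal X(x+b)$ satisfies $X_T\ge g-\langle q,f\rangle+M_T$. Then $X-M\in\mathcal X(x,q)$, and we take $g'=X_T-M_T+\langle q,f\rangle$. □

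The second lemma adapts the argument of Lemma 12 in the same paper, without first discarding the replicable claims.

**Lemma 4.** *If $\mathcal D(w)$ contains a strictly positive random variable $h$, then $w\in\mathcal L$.*

*Proof.* Otherwise $w$ is a relative boundary point of the cone $\mathcal K^*$. A supporting hyperplane at $w$ gives $z\in\operatorname{cl}\mathcal K$ such that $\langle z,w\rangle=0$ and $\langle z,\cdot\rangle$ does not vanish identically on $\mathcal K^*$ [Rockafellar (1970), Corollary 11.6.2 and Theorem 14.1]. In particular, $-z\notin\operatorname{cl}\mathcal K$.

Since $z+e/n\in\mathcal K$, we can pick $g_n\in\mathcal C(z+e/n)$. By (A), (12) and Lemma 3, $\mathcal C(z)$ is not empty. For any $g\in\mathcal C(z)$, we have $g+1/n\in\mathcal C(z+e/n)$, so $\mathbb E[gh]\le y/n$ for all $n$, and thus $g=0$. Hence any $X\in\mathcal X(z)$ has $X_T=-\langle q,f\rangle$ and is undominated in $\mathcal X(z)$. By Lemma 1(iii), $-X\in\mathcal X(-z)$, which contradicts $-z\notin\operatorname{cl}\mathcal K$. □

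*Proof of Theorem 2.* Fix $w_1$ in the nonempty set $\mathcal L$. By (13), $u^*(w_1)\le v(w_1)<\infty$. So $u<\infty$ and Theorem 1 applies. Fix $z\in\mathcal K$.

*Existence.* By (A) and concavity, there are $g_n\in\mathcal C(z)$ such that $\mathbb E[U(g_n)]\to u(z)$ and $g_n\to\widehat g$ almost surely. By Lemma 3, $\widehat g\le g'$ for some $g'\in\mathcal C(z)$.

Let $\varepsilon>0$. As in Kramkov and Schachermayer (2003), it is the finiteness of $v$ near the origin that prevents a loss of utility in the limit. Since $v(\varepsilon w_1)<\infty$, there is $h\in\mathcal D(\varepsilon w_1)$ with $V(h)$ integrable. Fatou's lemma for the nonnegative variables $V(h)+g_nh-U(g_n)$ gives

$$\mathbb E[V(h)+\widehat gh-U(\widehat g)]\le\mathbb E[V(h)]+\varepsilon\langle z,w_1\rangle-u(z).$$

As $0\le\mathbb E[\widehat gh]<\infty$, we get $\mathbb E[U(\widehat g)]\ge u(z)-\varepsilon\langle z,w_1\rangle$. Letting $\varepsilon\downarrow0$ yields

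$$u(z)\le\mathbb E[U(\widehat g)]\le\mathbb E[U(g')]\le u(z).$$

Thus $\widehat g=g'\in\mathcal C(z)$, and (5) has a solution.

*Uniqueness.* Two solutions $X$ and $X'$ have the same terminal value, because $U$ is strictly concave. Both are undominated in $\mathcal X(z)$, because $U$ is strictly increasing. By Lemma 1, $X-X'$ and $X'-X$ are acceptable, and hence nonnegative. So $X=X'$.

*Relation to the dual problem.* Let $w\in\partial u(z)$. The constant sequence $(z,\widehat g)$ satisfies (11). By Proposition 1, $\widehat h=U'(\widehat g)$ belongs to $\mathcal D(w)$ and

$$\mathbb E[V(\widehat h)]=u^*(w)=u(z)-\langle z,w\rangle.$$

Since $\widehat g$ is finite, $\widehat h>0$, and Lemma 4 gives $w\in\mathcal L$. This proves (i). As $u^*(w)=v(w)$, we have $\widehat h=\widehat Y_T(w)$, which is (9). Since $\widehat h$ is finite, $\widehat g>0$, and the equality case of (3) gives

$$\mathbb E[\widehat g\widehat h]=\mathbb E[U(\widehat g)]-\mathbb E[V(\widehat h)]=\langle z,w\rangle,$$

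which is (10). □
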